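\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LS}{\ensuremath{(\mathrm{LS}_n)}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Local smoothing for multilinear wave operators]
{Sharp local smoothing estimates for multilinear wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
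We estimate, in $L^r$ of space and time, multilinear Fourier multiplier operators of class $S^m_{1,0}$ acting on free waves. In dimensions $n\ge3$ we determine the critical order $m$ for any number of factors and all Lebesgue exponents. For some exponents the proof takes as input the linear local smoothing estimate, which is itself a special case. In dimension two the bilinear problem is settled outside two triangles. The critical order is in general better than the sum of the linear orders. Without that input, we also prove for $n\ge3$ the endpoint estimate $H^1\times L^\infty\to L^1$ with $m=-(n-1)/2$; at a fixed time the best order is $-n/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Solutions of the wave equation $\partial_t^2u=\triangle u$ on $\R^n$ are built from the half-waves
\[
e^{\pm it|D|}f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(x\cdot\xi\pm t|\xi|)}\widehat f(\xi)\,d\xi .
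\]
A nonlinear wave equation leads to multilinear expressions in such waves, which are then integrated in time as well as in space. The aim of this paper is to find how many derivatives are lost when these expressions are estimated by $L^p$ norms of the data. Throughout,
\[
n\ge2,\qquad I=[1,2],\qquad p_*=\frac{2n}{n-1},
\]
and $H^p$ is the Hardy space, with $H^p=L^p$ for $p>1$.

We first recall the linear theory. At a fixed time the loss is given by the following theorem, which Seeger, Sogge, and Stein \cite{SSS} extended to Fourier integral operators.

\begin{thmA}[Miyachi \cite{M}, Peral \cite{P}]
Let $1\le p<\infty$. The operator $e^{i|D|}(1-\triangle)^{m/2}$ is bounded on $H^p$ if and only if $m\le-(n-1)|1/p-1/2|$.
\end{thmA}

Sogge \cite{So} discovered that integration in time reduces this loss when $2<p<\infty$. His local smoothing conjecture is the assertion
\begin{equation}\tag{$\mathrm{LS}_n$}
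\|e^{it|D|}f\|_{L^{p_*}(\R^n\times I)}\le C_\varepsilon\|(1-\triangle)^{\varepsilon/2}f\|_{L^{p_*}(\R^n)}
\quad\text{for all }\varepsilon>0 .
\end{equation}

\begin{thmB}[Guth--Wang--Zhang \cite{GWZ}, OpenAI \cite{O}]
The estimate $\LS$ holds for $n=2$ and for $n=3$.
\end{thmB}

The case $n=3$ is Theorem 1.1 of the preprint \cite{O}. OpenAI has also announced a proof for all $n$; see \cite{W1,W2}. We shall state $\LS$ as a hypothesis wherever it is used. By interpolation, $\LS$ shows that the loss in $L^p(\R^n\times I)$ is $\alpha(p)+\beta(p)$, up to an arbitrarily small amount, where
\[
\alpha(p)=(n-1)\Big(\frac1p-\frac12\Big)_+,\qquad
\beta(p)=\Big(\frac{n-1}2-\frac np\Big)_+ .
\]
Nothing is gained over a fixed time when $p\le2$ or $p=\infty$.

We turn to multilinear operators.

\begin{defn}
The class $S^m_{1,0}(\R^{Nn})$ consists of the smooth functions $\sigma$ of $\xi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$ whose derivatives of order $k$ are $O((1+|\xi|)^{m-k})$ for every $k\ge0$. For such $\sigma$ and for $f_1,\dots,f_N\in\calS(\R^n)$, set
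\[
T_\sigma(f_1,\dots,f_N)(x,t)=\frac1{(2\pi)^{Nn}}\int_{\R^{Nn}}\sigma(\xi)\prod_{i=1}^Ne^{i(x\cdot\xi_i+t|\xi_i|)}\widehat{f_i}(\xi_i)\,d\xi .
\]
\end{defn}

For $N=2$ and fixed $t$, Rodr\'iguez-L\'opez, Rule, and Staubach \cite{RRS} proved local estimates, for general phases, in which the two losses of Theorem A are added. Kato, Miyachi, and Tomita \cite{KMT} found that the sum is not always needed. Their key result is the following; see also \cite{KMST}.

\begin{thmC}[{\cite[Theorems 1.4 and 1.5]{KMT}}]
The map $(f,g)\mapsto T_\sigma(f,g)(\cdot,1)$ is bounded from $H^1\times L^\infty$ to $L^1(\R^n)$ for all $\sigma\in S^m_{1,0}(\R^{2n})$ if and only if $m\le-n/2$.
\end{thmC}

We study the space-time estimate
\begin{equation}\label{main}
\|T_\sigma(f_1,\dots,f_N)\|_{L^r(\R^n\times I)}\le C\prod_{i=1}^N\|f_i\|_{L^{p_i}},
\qquad 1\le p_i\le\infty,\quad \frac1r=\sum_{i=1}^N\frac1{p_i}.
\end{equation}
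Estimates of this kind for bilinear Fourier integral operators were considered by Cardona \cite{C}, who formulated a bilinear smoothing conjecture and deduced it from the linear one. If each factor is estimated by its own linear bound, one obtains \eqref{main} for $m<-\sum_i(\alpha(p_i)+\beta(p_i))$. We shall see that the critical order is in general larger.

Define $\gamma(p)=0$ for $p\ge p_*$, and for $1\le p\le p_*$ let
\[
\gamma(p)=\begin{cases}\frac{n-2}p-\frac{n-3}2&(p\le2),\\[2pt] \frac np-\frac{n-1}2&(p\ge2),\end{cases}\quad\text{if }n\ge3;
\qquad
\gamma(p)=\begin{cases}\frac1{2p}&(p\le2),\\[2pt] \frac1p-\frac14&(p\ge2),\end{cases}\quad\text{if }n=2 .
\]
Given $p_1,\dots,p_N$, put
\[
A=\sum_i\alpha(p_i),\qquad B=\sum_i\beta(p_i),\qquad G=\sum_i\gamma(p_i),
\]
\begin{equation}\label{crit}
m_*=-\max\{A,\ B/2,\ B-G\}.
\end{equation}
Our first main theorem is the following.

\begin{thm}\label{th-suff}
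Let $1\le p_1,\dots,p_N\le\infty$. If some $p_i$ lies in $(2,\infty)$, assume $\LS$. Then \eqref{main} holds for every $\sigma\in S^m_{1,0}(\R^{Nn})$ with $m<m_*$.
\end{thm}

We have $m_*>-A-B$ exactly when $\min p_i<p_*<\max p_i$. For example, let $n\ge3$, $N=2$, and $(p_1,p_2)=(p,\infty)$. Then
\begin{equation}\label{edge}
-m_*=\begin{cases}
\max\big\{(n-1)(\frac1p-\frac12),\ \frac{n-1}4,\ (n-2)(1-\frac1p)\big\}&\text{if }1\le p\le2,\\[2pt]
n-1-\frac np&\text{if }2\le p\le\infty,
\end{cases}
\end{equation}
and on this edge we shall not need $\LS$ for any $p$. In general the hypothesis cannot be avoided, since the case $p_1=p_2=p_*$ of the theorem implies $\LS$.

At $(1,\infty)$, the exponents of Theorem C, neither factor enjoys linear local smoothing. Nevertheless the wave with bounded data costs no derivative at all. Our second main theorem says that this is true even at the critical order.

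\begin{thm}\label{th-end}
Let $n\ge3$ and $\sigma\in S^{-(n-1)/2}_{1,0}(\R^{2n})$. Then, for $f\in H^1\cap\calS$ and $g\in\calS$,
\[
\|T_\sigma(f,g)\|_{L^1(\R^n\times I)}\le C\|f\|_{H^1}\|g\|_{L^\infty}.
\]
\end{thm}

The third main theorem shows that these orders are optimal.

\begin{thm}\label{th-nec}
Suppose that \eqref{main} holds for all $\sigma\in S^m_{1,0}(\R^{Nn})$, possibly with $H^1$ in place of $L^1$ on the right-hand side.

$(1)$ If $n\ge3$, then $m\le m_*$.

$(2)$ If $n=2$, then $m\le-\max\{A,B/2\}$. If moreover all $p_i\ge4$, then $m\le m_*=-B$.
\end{thm}

Thus, for $n=3$, and for every $n\ge4$ for which $\LS$ holds, $m_*$ is the critical order for all $N$ and all exponents. For $n=N=2$ it is the critical order unless both $\min\{p_1,p_2\}<4$ and $r>2$. We have not determined the critical order in these two triangles. Apart from Theorem \ref{th-end}, we do not decide the case $m=m_*$. The theorems remain true if some of the phases $|\xi_i|$ are replaced by $-|\xi_i|$, because the proofs involve only the moduli of the individual waves and $|e^{-it|D|}f|=|e^{it|D|}\bar f|$.

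The proofs rest on one observation. A wave of frequency $\lambda$ with bounded data can be as large as $\lambda^{(n-1)/2}$, but its mean square on a light cone of unit size is essentially bounded. So the set where it is large meets every light cone in a small set. The kernel of the propagator lives on light cones, and therefore the other waves cannot put much mass there. Energy estimates on light cones are a classical tool, and Tao \cite{T} used them for bilinear estimates of transversal waves with $L^2$ data. Here we must also handle rays that are nearly tangent to the cone. The use of a one-dimensional density condition together with a Schur test follows Heo, Nazarov, and Seeger \cite{HNS}, who measure density on balls.

The paper is arranged as follows. Section \ref{cones} states two propositions about light cones, whose proofs are deferred to Section \ref{proofs}. Theorems \ref{th-suff}, \ref{th-end}, and \ref{th-nec} are proved in Sections \ref{suff}, \ref{end}, and \ref{nec}.

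\begin{notation}
Fix a smooth, radial, radially nonincreasing function $\varphi$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Put $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$, $\psi_0=\varphi$, and $\psi_k=\psi(2^{-k}\cdot)$ for $k\ge1$. Define
\[
V_kf(x,t)=e^{it|D|}\psi_k(D)f(x),\qquad W_j=\sum_{k=0}^jV_k=e^{it|D|}\varphi(2^{-j}D),
\]
and let $K_k(x,t)$ be the convolution kernel of $V_k$. We always write $\lambda=2^j$, $j\ge1$. The relation $U\lessapprox U'$ means that $U\le C_\varepsilon\lambda^\varepsilon U'$ for every $\varepsilon>0$. Finally, $B(y,\rho)$ is a ball in $\R^n$ and $w(x)=(1+|x|)^{-n-1/2}$.
\end{notation}

\section{Some estimates on light cones}\label{cones}

We start from standard facts about the kernels.

\begin{lem}\label{lem-ker}
Let $|t|\le2$ and $M>0$.

$(1)$ For $k\ge1$,
\[
|K_k(x,t)|+2^{-k}|\nabla_xK_k(x,t)|\le C_M2^{kn}(1+2^k|t|)^{-\frac{n-1}2}\big(1+2^k\big||x|-|t|\big|\big)^{-M}.
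\]

$(2)$ If $k=0$ or $|x|\ge3$, then $|K_k(x,t)|\le C2^{-k}w(x)$. Both $(1)$ and $(2)$ also hold when $\psi_k$ is replaced by $\psi_k^2$.

$(3)$ For $k\ge1$ there are a $2^{-k/2}$-separated set $\Xi_k\subset S^{n-1}$ and a smooth homogeneous partition of unity $\{\chi_k^\omega\}_{\omega\in\Xi_k}$ with the following properties. The function $\chi_k^\omega\ge0$ is supported where $|\xi/|\xi|-\omega|\le2^{1-k/2}$, and the kernel of $e^{it|D|}(\psi_k\chi_k^\omega)(D)$ satisfies
\[
|K_k^\omega(x,t)|\le C_M2^{k\frac{n+1}2}\big(1+2^k|v\cdot\omega|+2^{k/2}|v|\big)^{-M},\qquad v=x+t\omega .
\]

$(4)$ There are $\kappa\in(0,1)$ and $\zeta\in\mathbb C$ such that $\operatorname{Re}(\zeta K_k(x,t))\ge2^{k(n+1)/2}$ whenever $k$ is large, $t\in I$, and $||x|-t|\le\kappa2^{-k}$.
\end{lem}

Parts (1) and (4) come from polar coordinates and the asymptotics of Bessel functions, as in \cite[Lemma 5.2]{KMT}. Part (2) follows from (1) if $k\ge1$, and from a dyadic decomposition at $\xi=0$ if $k=0$, as in \cite[Lemma 3.1]{KMT}. Part (3) is the decomposition of \cite{SSS}; see also the proof of \cite[Lemma 4.3]{KMT}. In particular,
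\begin{equation}\label{L1ker}
\|K_k(\cdot,t)\|_{L^1}\lesssim2^{k(n-1)/2},\qquad t\in I.
\end{equation}

\begin{defn}
For $y\in\R^n$, $s\in\R$, and $0<\rho\le4$, let
\[
\calC=\calC^\pm(y,s,\rho)=\{(x,s\pm|x-y|):|x-y|\le\rho\}\cap(\R^n\times I),
\]
equipped with the measure $dx$. This set is empty unless $|s|\le6$. The \emph{conical density} of a Borel set $E\subset\R^n\times I$ is
\[
[E]=\sup\frac1\rho\int_{\calC^\pm(y,s,\rho)}\one_E\,dx,
\]
the supremum being taken over $y$, $s$, $\rho$, and both signs.
\end{defn}

Clearly $[E]\lesssim1$. The substitution $t=s+|x-y|$ gives $|E\cap(B(y,4)\times I)|\lesssim[E]$, and hence
\begin{equation}\label{wE}
\sup_y\int_Ew(x-y)\,dxdt\lesssim[E].
\end{equation}

The first proposition concerns waves with bounded data.

\begin{prop}\label{prop-trace}
Let $0<\varepsilon\le1/4$, $\calC=\calC^\pm(y,s,\rho)$, and $g\in L^\infty$. Then
\begin{equation}\label{trace1}
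\|W_jg\|_{L^2(\calC)}\le C_\varepsilon\,\rho^{1/2}\lambda^\varepsilon\|g\|_{L^\infty}.
\end{equation}
If $n\ge3$, then also
\begin{equation}\label{trace2}
\|W_jg\|_{L^2(\calC)}\le C_\varepsilon\,\rho^{1/2}\big(1+\lambda^\varepsilon|s|^{1/2}\big)\|g\|_{L^\infty}.
\end{equation}
\end{prop}

The second concerns waves restricted to sets of small conical density.

\begin{prop}\label{prop-small}
Let $1\le\mu\lesssim\lambda$ and $X=\lambda/\mu^2$. Suppose that $[E]\lessapprox\mu^{-(n-1)}$. Let $1\le p\le p_*$, and assume $\LS$ if $p>2$. Then
\[
\|W_jf\|_{L^p(E)}\lessapprox
\begin{cases}X^{\alpha(p)}\|f\|_{L^p}&\text{if }X\ge1,\\ X^{\gamma(p)}\|f\|_{L^p}&\text{if }X\le1.\end{cases}
\]
\end{prop}

\section{Proof of Theorem \ref{th-suff}}\label{suff}

We use two lemmas. The first is the usual separation of variables of Coifman and Meyer.

\begin{lem}\label{lem-CM}
If $\sigma\in S^m_{1,0}(\R^{Nn})$, then
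\[
T_\sigma(f_1,\dots,f_N)=\sum_{j\ge1}\sum_{a\in(\Z^n)^N}c_{j,a}\prod_{i=1}^NW_j\big[f_i(\cdot+2^{-j}a_i)\big],
\]
where $|c_{j,a}|\le C_L2^{jm}(1+|a|)^{-L}$ for every $L$.
\end{lem}

\begin{proof}
A dyadic partition of unity in $\R^{Nn}$ gives $\sigma=\sum_{j\ge1}\sigma_j$, where $\sigma_j(2^j\cdot)$ is supported in the unit ball and each of its derivatives is $O(2^{jm})$. Expand $\sigma_j(2^j\cdot)$ in a Fourier series on $[-\pi,\pi]^{Nn}$. Then multiply by $\prod_i\varphi(\xi_i)$, which equals $1$ on the unit ball and vanishes outside this cube.
\end{proof}

The second lemma sorts the points of space-time by how strongly a wave focuses there.

\begin{lem}\label{lem-large}
Let $p_*\le q\le\infty$, and assume $\LS$ if $q<\infty$. For $g\in L^q$, there is a partition of $\R^n\times I$ into Borel sets $E_\mu$, with $\mu\in\{1,2,4,\dots\}$ and $\mu\lesssim\lambda$, such that
\[
[E_\mu]\lessapprox\mu^{-(n-1)},\qquad \|W_jg\|_{L^q(E_\mu)}\lessapprox\mu^{\beta(q)}\|g\|_{L^q}.
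\]
\end{lem}

\begin{proof}
We may assume $g\ne0$. We shall define a function $F\lesssim\lambda^{(n-1)/2}$ on $\R^n\times I$ such that
\begin{equation}\label{Fcone}
\int_{\calC^\pm(y,s,\rho)}F^2\,dx\lessapprox\rho
\end{equation}
for all cones. We then put
\[
E_1=\{F\le1\},\qquad E_\mu=\big\{(\mu/2)^{\frac{n-1}2}<F\le\mu^{\frac{n-1}2}\big\}\quad(\mu\ge2).
\]
The bound for $[E_\mu]$ is trivial for $\mu=1$, and follows from \eqref{Fcone} and Chebyshev's inequality for $\mu\ge2$. If $q=\infty$, take $F=|W_jg|/\|g\|_{L^\infty}$. The claims then follow from \eqref{L1ker} and \eqref{trace1}.

Let $q<\infty$. Tile $\R^n$ by unit cubes $Q$ with centers $x_Q$, and set
\[
Q^*=B(x_Q,3+\sqrt n),\qquad a_Q=\Big(\int|g(y)|^qw(y-x_Q)\,dy\Big)^{1/q}.
\]
Then $\sum_Qa_Q^q\lesssim\|g\|_{L^q}^q$ and $\|g\|_{L^q(Q^*)}\lesssim a_Q$. Let $g_{Q,0}$ be the part of $g\one_{Q^*}$ where $|g|\le a_Q$. For $1\le h\le nj$, let $g_{Q,h}$ be the part where $2^{h-1}a_Q<|g|\le2^ha_Q$. We have
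\begin{equation}\label{levels}
\|g_{Q,h}\|_{L^\infty}\le2^ha_Q,\qquad (2^ha_Q)^{q-p_*}\|g_{Q,h}\|_{L^{p_*}}^{p_*}\lesssim a_Q^q .
\end{equation}
The remaining part of $g\one_{Q^*}$ has $L^1$ norm $O(\lambda^{-n}a_Q)$, because $q\ge2$, and the kernel of $W_j$ is $O(\lambda^n)$. The part of $g$ outside $Q^*$ is controlled by Lemma \ref{lem-ker} (2). Hence
\begin{equation}\label{gsplit}
|W_jg|\le Ca_Q+\sum_{h=0}^{nj}|W_jg_{Q,h}|\quad\text{on }Q\times I.
\end{equation}

On $Q\times I$ define $F=\max_h|W_jg_{Q,h}|/(2^ha_Q)$. By \eqref{L1ker}, $F\lesssim\lambda^{(n-1)/2}$. Each cone meets $O(1)$ of the sets $Q\times I$ and there are $O(j)$ values of $h$, so \eqref{trace1} gives \eqref{Fcone}. On $E_\mu\cap(Q\times I)$ we have $|W_jg_{Q,h}|\le\mu^{(n-1)/2}2^ha_Q$. Therefore, by $\LS$ and \eqref{levels},
\[
\int_{E_\mu\cap(Q\times I)}|W_jg_{Q,h}|^q
\lessapprox\big(\mu^{\frac{n-1}2}2^ha_Q\big)^{q-p_*}\|g_{Q,h}\|_{L^{p_*}}^{p_*}
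\lesssim\mu^{q\beta(q)}a_Q^q ,
\]
since $(n-1)(q-p_*)/2=q\beta(q)$. Insert this in \eqref{gsplit} and sum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-suff}]
By Lemma \ref{lem-CM} and the subadditivity of $\|\cdot\|_{L^r}^{\min\{1,r\}}$, it suffices to prove
\begin{equation}\label{goal}
\Big\|\prod_iW_jf_i\Big\|_{L^r(\R^n\times I)}\lessapprox\lambda^{-m_*}\prod_i\|f_i\|_{L^{p_i}} .
\end{equation}
Apply Lemma \ref{lem-large} to each $f_i$ with $p_i\ge p_*$, and take the common refinement of the resulting partitions. It consists of $O(j^N)$ sets
\[
E=\bigcap_{p_i\ge p_*}E^{(i)}_{\mu_i},
\]
so we need only consider one of them. Put $\mu=\max\mu_i$ and $X=\lambda/\mu^2$. (If there is no such $i$, take $E=\R^n\times I$ and $\mu=1$.) Then $[E]\lessapprox\mu^{-(n-1)}$. Since $\beta\ge0$,
\[
\|W_jf_i\|_{L^{p_i}(E)}\lessapprox\mu^{\beta(p_i)}\|f_i\|_{L^{p_i}}\qquad(p_i\ge p_*).
\]
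Proposition \ref{prop-small} applies to the other factors. By H\"older's inequality,
\[
\Big\|\prod_iW_jf_i\Big\|_{L^r(E)}\lessapprox\prod_i\|f_i\|_{L^{p_i}}\times
\begin{cases}\mu^B(\lambda/\mu^2)^A&\text{if }1\le\mu\le\lambda^{1/2},\\ \mu^B(\lambda/\mu^2)^G&\text{if }\lambda^{1/2}\le\mu\lesssim\lambda.\end{cases}
\]
On each of the two ranges the last factor is monotone in $\mu$. Its values at $\mu=1,\lambda^{1/2},\lambda$ are $\lambda^A,\lambda^{B/2},\lambda^{B-G}$. This proves \eqref{goal}.
\end{proof}

For $n\ge3$, the function \eqref{edge} is affine in $1/p$ on $2\le p\le\infty$. So \eqref{goal} for $(p,\infty)$, $2<p<\infty$, follows from the cases $p=2$ and $p=\infty$ by interpolation in $f_1$. This is why $\LS$ is not needed on that edge.

\section{Proof of Theorem \ref{th-end}}\label{end}

We say that $f$ is an atom of radius $\delta\in(0,1]$ if it is supported in a ball of radius $\delta$, satisfies $|f|\le\delta^{-n}$, and has integral zero in case $\delta<1$. Every $f\in H^1$ is a sum $\sum b_lf_l$ of such atoms with $\sum|b_l|\lesssim\|f\|_{H^1}$. Indeed, one takes the usual atomic decomposition \cite[Chapter III]{St} and cuts the atoms on large balls into pieces.

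\begin{lem}\label{lem-atom}
Let $n\ge3$, $0\le k\le j$, $\|g\|_{L^\infty}\le1$, and let $f$ be an atom of radius $\delta$. Then
\[
\|V_kf\cdot W_jg\|_{L^1(\R^n\times I)}\lesssim1+2^{k\frac{n-1}2}\,2^{\frac{j-k}4}\min\big\{2^k\delta,\ (2^k\delta)^{-1/2}\big\}.
\]
\end{lem}

\begin{proof}
We may assume that $f$ is supported in $B(0,\delta)$. For any $y$, splitting $g$ into its parts inside and outside $B(y,4)$ and using Plancherel's theorem and Lemma \ref{lem-ker} (2), we get $\|W_jg\|_{L^2(B(y,1)\times I)}\lesssim1$. Hence $\int w(x)|W_jg|\,dxdt\lesssim1$. If $k=0$ or $|x|>4$, then $|V_kf(x,t)|\lesssim w(x)$. These cases account for the term $1$.

Let $k\ge1$ and $|x|\le4$, and use the coordinates $x$ and $s=t-|x|$. Write $\calC_s=\calC^+(0,s,4)$. By the Cauchy--Schwarz inequality and \eqref{trace2} with $\varepsilon=1/4$,
\begin{equation}\label{slices}
\|W_jg\|_{L^1(\calC_s)}\lesssim\|W_jg\|_{L^2(\calC_s)}\lesssim(1+2^j|s|)^{1/4}\le2^{\frac{j-k}4}(1+2^k|s|)^{1/4}.
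\end{equation}

Suppose first that $2^k\delta\le1$. Then $f$ has integral zero, and Lemma \ref{lem-ker} (1) gives
\[
|V_kf|\lesssim2^k\delta\cdot2^{k\frac{n+1}2}(1+2^k|s|)^{-3}.
\]
Using \eqref{slices} and integrating in $s$, we obtain the bound $2^{k(n-1)/2}2^{(j-k)/4}\,2^k\delta$.

Suppose next that $2^k\delta>1$. For $|s|>2\delta$ we have $|V_kf|\lesssim2^{k(n+1)/2}(2^k|s|)^{-3}$. By \eqref{slices}, this region contributes at most a constant times $2^{k(n-1)/2}2^{(j-k)/4}(2^k\delta)^{-7/4}$. On the region $|s|\le2\delta$ we use the Cauchy--Schwarz inequality, the bound $\|V_kf\|_{L^2(\R^n\times I)}\lesssim\delta^{-n/2}$, and \eqref{slices}. Its contribution is at most a constant times
\[
\delta^{-\frac n2}\,\delta^{\frac12}\,2^{\frac{j-k}4}(2^k\delta)^{\frac14}
=2^{k\frac{n-1}2}2^{\frac{j-k}4}(2^k\delta)^{\frac14-\frac{n-1}2},
\]
and the last exponent is at most $-3/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-end}]
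Use Lemma \ref{lem-CM} with $m=-(n-1)/2$, and write $W_j=\sum_{k\le j}V_k$ in the first factor. For fixed $j,k,g$, the map $f\mapsto V_kf\cdot W_jg$ is bounded from $L^1(\R^n)$ to $L^1(\R^n\times I)$. So we may insert the atomic decomposition of $f$ in each term. The bound of Lemma \ref{lem-atom} is unaffected by translations of $f$ and $g$. It remains to note that
\[
\sum_{j\ge1}\sum_{k=0}^j\Big(2^{-j\frac{n-1}2}+2^{-(j-k)(\frac{n-1}2-\frac14)}\min\big\{2^k\delta,(2^k\delta)^{-1/2}\big\}\Big)\lesssim1
\]
uniformly in $\delta$.
\end{proof}

\section{Necessary conditions on $m$}\label{nec}

We prove Theorem \ref{th-nec} with the single symbol
\[
\sigma(\xi)=\sum_{j\in4\N}2^{jm}\prod_{i=1}^N\psi(2^{-j}\xi_i)\in S^m_{1,0}(\R^{Nn}).
\]
In this section $j\in4\N$ is large, and a \emph{family} is a finite collection of bounded, rapidly decreasing functions. We say that a set $E\subset\R^n\times I$, depending on $j$, \emph{gives the exponent $e$ at $p$} if there is a nonzero family $\{f_l\}$ such that
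\[
|E|^{1/p}\inf_E\Big(\sum_l|V_jf_l|^2\Big)^{1/2}\gtrsim\lambda^e\Big\|\sum_l|f_l|\Big\|_{L^p}.
\]

\begin{lem}\label{lem-test}
Assume the hypothesis of Theorem \ref{th-nec}. If one set $E$ gives the exponent $e_i$ at $p_i$ for every $i$, then $m\le-\sum e_i$.
\end{lem}

\begin{proof}
Take a smooth $\widetilde\psi$ supported in $\{1/4\le|\xi|\le4\}$ and equal to $1$ on the support of $\psi$. Applying \eqref{main} to the functions $\widetilde\psi(2^{-j}D)f_i$, we get
\[
\lambda^m\Big\|\prod_iV_jf_i\Big\|_{L^r(\R^n\times I)}\lesssim\prod_i\|f_i\|_{L^{p_i}}.
\]
This is also true when the hypothesis involves $H^1$, since $\|\widetilde\psi(2^{-j}D)f\|_{H^1}\lesssim\|f\|_{L^1}$. Now take $f_i=\sum_l\pm f_{i,l}$, with all signs independent and random. If $r<\infty$, Khintchine's inequality, applied to each factor at each point, yields
\[
\lambda^m\Big\|\prod_i\Big(\sum_l|V_jf_{i,l}|^2\Big)^{1/2}\Big\|_{L^r(E)}\lesssim\prod_i\Big\|\sum_l|f_{i,l}|\Big\|_{L^{p_i}}.
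\]
If $r=\infty$, the same inequality follows by choosing the best signs at a given point. Thus $\lambda^{m+\sum e_i}\lesssim1$.
\end{proof}

We use two kinds of test functions. The first are indicator functions. By Lemma \ref{lem-ker} (4), for $t\in I$,
\begin{equation}\label{ind}
|V_j\one_F(x,t)|\gtrsim\lambda^{\frac{n+1}2}|F|\quad\text{if }\big||x-y|-t\big|\le\kappa/\lambda\text{ for all }y\in F.
\end{equation}
The second are wave packets. Take $b\in\calS$ with $b(0)=1$ such that $\widehat b\ge0$ is supported in a sufficiently small ball about $0$. For $\omega\in S^{n-1}$ set
\[
P_{y,\omega}(x)=e^{i\lambda x\cdot\omega}\,b(\lambda^{1/2}(x-y)).
\]
Since $|\lambda\omega+\lambda^{1/2}\eta|=\lambda+\lambda^{1/2}\omega\cdot\eta+O(|\eta|^2)$ and $\psi=1$ on $S^{n-1}$, we have, for $t\in I$,
\begin{equation}\label{pack}
|V_jP_{y,\omega}(x,t)|\gtrsim1\quad\text{if }|x-y+t\omega|\le3n\lambda^{-1/2}.
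\end{equation}
If the centers $y$ of a family of packets are $c\lambda^{-1/2}$-separated and lie in a fixed ball, then $\|\sum|P_{y,\omega}|\|_{L^p}\lesssim1$ for all $p$. Below, $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis.

\begin{proof}[Proof of Theorem \ref{th-nec}]
We apply Lemma \ref{lem-test} to three sets.

\smallskip
{\it Case 1: a set of unit size.} Let $E=B(\frac32\mathbf e_1,\frac14)\times I$. The packets $P_{y,\mathbf e_1}$ with $y\in\lambda^{-1/2}\Z^n\cap B(0,5)$ show that $E$ gives the exponent $0$ at every $p$.

Next, take points $y_l$ with spacing $\kappa/\lambda$ on the segment $[-2\mathbf e_1,2\mathbf e_1]$, and let $f_l$ be the indicator function of $B(y_l,\kappa/(2\lambda))$. For $(x,t)\in E$ we have $|x-\mathbf e_1|<t<|x+\mathbf e_1|$, so $|x-y|=t$ for some $y\in[-\mathbf e_1,\mathbf e_1]$. By \eqref{ind}, $|V_jf_l(x,t)|\gtrsim\lambda^{-(n-1)/2}$ for some $l$. Since $\|\sum f_l\|_{L^p}\approx\lambda^{-(n-1)/p}$, we obtain the exponent $(n-1)(1/p-1/2)$.

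Hence $E$ gives the exponent $\alpha(p)$ at every $p$, and $m\le-A$.

\smallskip
{\it Case 2: a tube about a light ray.} Let
\[
E=\{(x,t):t\in I,\ |x+t\mathbf e_1|\le\lambda^{-1/2}\},\qquad|E|\approx\lambda^{-n/2}.
\]
The single packet $P_{0,\mathbf e_1}$ gives the exponent $0$ at every $p$.

Next, let $\tau$ run over $I\cap\lambda^{-1/2}\Z$, and let $\omega$ run over a maximal $\lambda^{-1/2}$-separated subset of the hemisphere $\{\omega\in S^{n-1}:\omega_1\le0\}$. Consider the packets $P_{y,\omega}$ with $y=\tau(\omega-\mathbf e_1)$. We can recover
\[
\tau=-\frac{|y|^2}{2y_1},\qquad \omega=\mathbf e_1+\frac y\tau,
\]
and these are Lipschitz functions on $\{y_1\le-1,\ |y|\le4\}$. So the centers are $c\lambda^{-1/2}$-separated. Given $(x,t)\in E$, choose $\tau$ with $|t-\tau|\le\lambda^{-1/2}$. Then, for every $\omega$,
\[
|x-y+t\omega|=|(x+t\mathbf e_1)+(t-\tau)(\omega-\mathbf e_1)|\le3\lambda^{-1/2}.
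\]
By \eqref{pack}, the square function is $\gtrsim\lambda^{(n-1)/4}$ on $E$. This gives the exponent $\frac{n-1}4-\frac n{2p}$.

Hence $E$ gives the exponent $\beta(p)/2$ at every $p$, and $m\le-B/2$.

\smallskip
{\it Case 3: a neighborhood of a hyperbola.} Put $d=\kappa/(4\lambda)$, and let $E$ be the $d$-neighborhood in $\R^{n+1}$ of the curve
\[
\big(a\mathbf e_n,\sqrt{1+a^2}\,\big),\qquad 1/2\le a\le1 .
\]
Then $|E|\approx\lambda^{-n}$. Take points $a_l\in[1/2,1]$ with spacing $d$, and set
\[
F_l=\Big\{y:\ y_n\ge1,\ \Big||y-a_l\mathbf e_n|-\sqrt{1+a_l^2}\Big|\le d\Big\}.
\]
We have $|F_l|\approx\lambda^{-1}$. For $y_n\ge1$, the function $a\mapsto|y-a\mathbf e_n|-\sqrt{1+a^2}$ decreases on $[1/2,1]$ at a rate of at least $1/\sqrt5$. So the sets $F_l$ have bounded overlap, and $\|\sum\one_{F_l}\|_{L^p}\lesssim1$. For each $(x,t)\in E$, the condition in \eqref{ind} holds with $F=F_l$ for some $l$, and then $|V_j\one_{F_l}(x,t)|\gtrsim\lambda^{(n-1)/2}$. Thus $E$ gives the exponent $\frac{n-1}2-\frac np$ at every $p$. This number equals $\beta(p)-\gamma(p)$ if $n\ge3$ and $p\ge2$, or if $n=2$ and $p\ge4$.

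Finally, let $n\ge3$ and $p\le2$. Let $F$ be the $d$-neighborhood of the sphere $\{y:y_n=0,\ |y|=1\}$, so that $|F|\approx\lambda^{-2}$. Every point of this sphere is at distance $\sqrt{1+a^2}$ from $a\mathbf e_n$. Hence \eqref{ind} gives $|V_j\one_F|\gtrsim\lambda^{(n+1)/2-2}$ on all of $E$, and we obtain the exponent
\[
\frac{n+1}2-2-\frac np+\frac2p=-\gamma(p).
\]
Therefore $m\le-(B-G)$ if $n\ge3$, or if $n=2$ and all $p_i\ge4$.
\end{proof}

\section{Proofs of Propositions \ref{prop-trace} and \ref{prop-small}}\label{proofs}

\subsection{Proof of Proposition \ref{prop-trace}}

The idea is as follows. A ray that crosses the cone at angle $\theta$ contributes $\theta^{-2}$ times its energy to the integral over the cone. All such rays start from a shell of measure about $\rho\theta^2$. These two effects cancel.

We may assume that $y=0$, $|s|\le6$, and $\|g\|_{L^\infty}\le1$. Write the points of $\calC$ as
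\[
(x,t)=(\tau\nu,\ s+\tau),\qquad \tau=\pm|x|,\quad \nu=\pm x/|x|,
\]
where the sign is that of the cone. For $\Omega\subset S^{n-1}$, let $\calC_\Omega$ be the part of $\calC$ where $\nu\in\Omega$. We begin with two $L^2$ estimates.

\begin{lem}\label{lem-flux}
Let $h\in L^2$ have compact spectrum $\Sigma$, and let $v=e^{it|D|}h$.

$(1)$ If $\Sigma\subset B(0,R)$, then $\|v\|_{L^2(\calC)}\lesssim(1+\rho R)^{1/2}\|h\|_{L^2}$.

$(2)$ Let $\Omega$ have diameter at most $\theta/(8n)$. If $0\notin\Sigma$ and $\dist(-\xi/|\xi|,\Omega)\ge\theta/4$ on $\Sigma$, then $\|v\|_{L^2(\calC_\Omega)}\lesssim\theta^{-1}\|h\|_{L^2}$.
\end{lem}

\begin{proof}
For (1), integrate in $x$ the inequality
\[
\sup_{|t-s|\le\rho}|v|^2\le\frac1{2\rho}\int_{s-\rho}^{s+\rho}|v|^2\,dt+2\int_{s-\rho}^{s+\rho}|v||\partial_tv|\,dt .
\]

For (2) we use the energy identity for the wave equation in the solid cone. The energy flux through the cone equals the energy on its base, which is at most the total energy. Thus
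\begin{equation}\label{flux}
\int_\calC|\nabla v+\nu\,\partial_tv|^2\,dx\le\int_{\R^n}\big(|\nabla v|^2+|\partial_tv|^2\big)(x,0)\,dx=2\||D|h\|_{L^2}^2 .
\end{equation}
Let $\Lambda$ be the best constant in the inequality $\|v\|_{L^2(\calC_\Omega)}\le\Lambda\|h\|_{L^2}$ for functions with spectrum in $\Sigma$. It is finite by (1). Fix $\nu^0\in\Omega$ and put $z(\xi)=\xi/|\xi|+\nu^0$, so that $|z|\ge\theta/4$ on $\Sigma$. For $1\le l\le n$ define
\[
\widehat{h_l}=\frac{z_l(\xi)}{i|\xi||z(\xi)|^2}\,\widehat h,\qquad v_l=e^{it|D|}h_l .
\]
Then $\||D|h_l\|_{L^2}\le4\theta^{-1}\|h\|_{L^2}$ and $v=\sum_l(\partial_{x_l}+\nu^0_l\partial_t)v_l$. On $\calC_\Omega$ we rewrite this as
\[
v=\sum_l(\partial_{x_l}+\nu_l\partial_t)v_l+\sum_l(\nu^0_l-\nu_l)\,\partial_tv_l .
\]
Apply \eqref{flux} to the terms of the first sum. In the second sum, $\partial_tv_l=e^{it|D|}(i|D|h_l)$ has spectrum in $\Sigma$, so the definition of $\Lambda$ applies. We get
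\[
\Lambda\le\frac{4\sqrt2\,n}\theta+n\cdot\frac\theta{8n}\cdot\frac4\theta\,\Lambda,
\]
and hence $\Lambda\le8\sqrt2\,n/\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-trace}]
By \eqref{L1ker}, the sum of those $V_kg$ for which $2^k\rho\le2^{10}$ is $O(\rho^{-(n-1)/2})$. Its norm in $L^2(\calC)$ is therefore $O(\rho^{1/2})$. From now on we consider only $k\le j$ with $2^k\rho>2^{10}$.

\smallskip
{\it Step 1: decomposition by angle.} Let $\theta_k$ be the power of $2$ with
\[
16\le\theta_k(2^k\rho)^{1/2}<32 .
\]
Then $8\cdot2^{-k/2}\le\theta_k<1$. Hence all directions in the support of $\chi_k^\omega$ are within $\theta_k/4$ of $\omega$.

For $\theta$ a power of $2$, partition $S^{n-1}$ by the dyadic cubes of $\R^n$ of side $c\theta$. Here $c$ is a fixed power of $2$, so small that these cells have diameter at most $\theta/(8n)$. Let $\Omega_\theta(\nu)$ be the cell containing $\nu$. For $\omega\in\Xi_k$ consider the condition
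\begin{equation}\label{far}
\dist(-\omega,\Omega_\theta(\nu))>\theta/2 .
\end{equation}
If it holds for some $\theta$, it holds for all smaller $\theta$, and it fails for $\theta\ge4$. The \emph{level} of $(k,\omega)$ at $\nu$ is the largest $\theta>\theta_k$ satisfying \eqref{far}, or $\theta_k$ if there is none. All levels lie in $[\lambda^{-1/2},2]$. Whether the level equals $\theta$ depends on $\nu$ only through $\Omega_\theta(\nu)$. If it equals $\theta$, then \eqref{far} fails for $2\theta$, and so
\begin{equation}\label{near}
|\omega+\nu|\le2\theta .
\end{equation}

For a cell $\Omega$ of scale $\theta$, let $m_\Omega$ be the sum of $\psi_k\chi_k^\omega$ over the pairs $(k,\omega)$ that have level $\theta$ on $\Omega$. Define a function $U_\theta h$ on $\calC$ by
\[
U_\theta h=e^{it|D|}m_\Omega(D)h\quad\text{on }\calC_\Omega .
\]
The function that remains to be estimated is $\sum_\theta U_\theta g$.

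\smallskip
{\it Step 2: an $L^2$ bound.} We claim that
\begin{equation}\label{UL2}
\|U_\theta h\|_{L^2(\calC)}\lesssim\theta^{-1}\|h\|_{L^2}.
\end{equation}
Split $m_\Omega$ into the terms with $\theta_k<\theta$ and those with $\theta_k=\theta$. By \eqref{far}, Lemma \ref{lem-flux} (2) applies to the first part. The second part is supported in $|\xi|\lesssim\rho^{-1}\theta^{-2}$, so Lemma \ref{lem-flux} (1) applies to it. Both parts are nonnegative and at most $m_\Omega$. Hence
\[
\|U_\theta h\|_{L^2(\calC_\Omega)}\lesssim\theta^{-1}\|m_\Omega\widehat h\|_{L^2}.
\]
We have $0\le m_\Omega\le1$. By \eqref{near}, each $\xi$ lies in the support of $m_\Omega$ for only $O(1)$ cells of scale $\theta$. Squaring and summing over $\Omega$ gives \eqref{UL2}.

\smallskip
{\it Step 3: localization of the data.} For a large constant $C_1$, let
\[
Y_\theta=\big\{x'\in\R^n:\ \big||x'|^2-s^2\big|\le C_1\rho\theta^{2-\varepsilon}\big\}.
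\]
We claim that
\begin{equation}\label{tail}
|U_\theta(g\one_{Y_\theta^c})|\le C_\varepsilon\,\rho^{-(n-1)/2}\,\theta\quad\text{on }\calC .
\end{equation}
Fix $(x,t)=(\tau\nu,s+\tau)\in\calC$ and a pair $(k,\omega)$ of level $\theta$ at $\nu$. Set
\[
L=2^k\rho\theta^2\ge256,\qquad H=L^{1/2}\theta^{-\varepsilon/2}\ge1 .
\]
For $x'\in\R^n$ put $v=x-x'+t\omega$, so that $x'=s\omega+\tau(\nu+\omega)-v$. Using $2\omega\cdot(\nu+\omega)=|\nu+\omega|^2$ and $t=s+\tau$, we find
\[
|x'|^2-s^2=t\tau|\nu+\omega|^2-2s\,v\cdot\omega-2\tau\,v\cdot(\nu+\omega)+|v|^2 .
\]
Suppose that $2^k|v\cdot\omega|+2^{k/2}|v|\le H$. Since $2^{-k}H^2=\rho\theta^{2-\varepsilon}$, and by \eqref{near}, each of the four terms on the right is $O(\rho\theta^{2-\varepsilon})$. Thus $x'\in Y_\theta$ if $C_1$ is large enough. By Lemma \ref{lem-ker} (3), it follows that
\[
\int_{Y_\theta^c}|K_k^\omega(x-x',t)|\,dx'\le C_MH^{-M}\qquad\text{for every }M.
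\]
For given $k$, the number of $\omega\in\Xi_k$ satisfying \eqref{near} is at most a constant times $(2^{k/2}\theta)^{n-1}=(L/\rho)^{(n-1)/2}$. The left-hand side of \eqref{tail} is therefore at most
\[
C_M\,\rho^{-\frac{n-1}2}\theta^{\frac{\varepsilon M}2}\sum_{k:\,L\ge256}L^{\frac{n-1-M}2}.
\]
Taking $M\ge\max\{n,2/\varepsilon\}$ gives \eqref{tail}.

\smallskip
{\it Step 4: summation.} The shell $Y_\theta$ has measure
\[
|Y_\theta|\lesssim\rho\theta^{2-\varepsilon}\big(|s|+\theta^{1-\varepsilon/2}\big)^{n-2}.
\]
Apply \eqref{UL2} to $g\one_{Y_\theta}$ and add \eqref{tail}. Since $\calC$ has measure $O(\rho^n)$, we obtain
\[
\|W_jg\|_{L^2(\calC)}\le C_\varepsilon\,\rho^{1/2}\Big(1+\sum_{\lambda^{-1/2}\le\theta\le2}\theta^{-\varepsilon/2}\big(|s|+\theta^{1-\varepsilon/2}\big)^{\frac{n-2}2}\Big),
\]
where $\theta$ runs over powers of $2$. The sum is $O(\lambda^\varepsilon)$, which proves \eqref{trace1}. If $n\ge3$, its terms are $O(\theta^{-\varepsilon/2}|s|^{1/2}+\theta^{1/4})$, which proves \eqref{trace2}.
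\end{proof}

\subsection{Proof of Proposition \ref{prop-small}}

The hypothesis says that
\begin{equation}\label{dens}
\lambda^{\frac{n-1}2}[E]\lessapprox X^{\frac{n-1}2}.
\end{equation}
The functions $\alpha$ and $\gamma$ are affine in $1/p$ on $[1,2]$ and on $[2,p_*]$. By the Riesz--Thorin theorem it suffices to consider $p=1,2,p_*$. The case $p=p_*$ is $\LS$. For $p=1,2$ it is enough to estimate each $V_k$, $k\le j$, since a factor $j$ is harmless.

\smallskip
{\it The case $p=1$.} Here $\alpha(1)=\gamma(1)=(n-1)/2$, and we must bound $\int_E|K_k(x-y,t)|\,dxdt$ uniformly in $y$. If $k=0$, or in the region $|x-y|>4$, Lemma \ref{lem-ker} (2) and \eqref{wE} give the bound $O([E])$. Otherwise, substitute $t=s+|x-y|$. By Lemma \ref{lem-ker} (1), we get the bound
\[
C\,2^{k\frac{n+1}2}\int_\R(1+2^k|s|)^{-2}\,[E]\,ds\lesssim2^{k\frac{n-1}2}[E].
\]
Now use \eqref{dens}.

\smallskip
{\it The case $p=2$.} For $X\ge1$ the claim is Plancherel's theorem. Let $X<1$. We estimate the norm of $\one_EV_kV_k^*\one_E$ on $L^2(\R^n\times I)$. Its kernel on $E\times E$ is $\widetilde K_k(x-x',t-t')$, where $\widetilde K_k$ is the kernel of $e^{it|D|}\psi_k^2(D)$. For $k=0$, Schur's test and \eqref{wE} give the bound $O([E])$, which suffices by \eqref{dens}.

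Let $k\ge1$, and split the kernel into the parts $|t-t'|\le X$ and $|t-t'|>X$. The first part has norm at most $2X$, by Plancherel's theorem in $x$ and Young's inequality in $t$. For the second part, Lemma \ref{lem-ker} (1) and the inequality $1+2^k|x|\le(1+2^k|t|)(1+2^k||x|-|t||)$ give
\[
|\widetilde K_k(x,t)|\lesssim2^{k\frac{n+1}2}\max\{X,|x|\}^{-\frac{n-1}2}\big(1+2^k\big||x|-|t|\big|\big)^{-2},\qquad|t|>X .
\]
We apply Schur's test. Fix $(x',t')$. The region $|x-x'|>4$ contributes $O([E])$, by Lemma \ref{lem-ker} (2) and \eqref{wE}. In the remaining region, substitute $t=s\pm|x-x'|$, with the sign of $t-t'$, and decompose dyadically according to $\max\{X,|x-x'|\}\approx\rho$. By the definition of $[E]$, this region contributes at most a constant times
\[
2^{k\frac{n+1}2}\int_\R(1+2^k|s-t'|)^{-2}\,ds\sum_{X\le\rho\le4}\rho^{-\frac{n-1}2}\cdot\rho\,[E]
\lessapprox X^{\frac{n-1}2}\sum_{X\le\rho\le4}\rho^{\frac{3-n}2},
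\]
where $\rho$ runs over powers of $2$ and we used \eqref{dens}. The sum has $O(j)$ terms, because $X\gtrsim1/\lambda$. The last expression is thus $\lessapprox X$ if $n\ge3$, and $\lessapprox X^{1/2}$ if $n=2$. In both cases
\[
\|\one_EV_kV_k^*\one_E\|_{L^2\to L^2}\lessapprox X^{2\gamma(2)},
\]
which is the required estimate. \qed

\end{document}
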